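\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\numberwithin{equation}{subsection}
\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{corollary}[equation]{Corollary}
\newtheorem{definition}[equation]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[equation]{Remark}

\newcommand{\C}{\mathbb C}
\newcommand{\PP}{\mathbb P}
\newcommand{\cM}{\mathcal M}
\newcommand{\cN}{\mathcal N}
\newcommand{\cF}{\mathcal F}
\newcommand{\cS}{\mathcal S}
\newcommand{\cY}{\mathcal Y}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\sHom}{\mathcal{H}\!\mathit{om}}
\newcommand{\sEnd}{\mathcal{E}\!\mathit{nd}}
\newcommand{\pa}{\partial}
\DeclareMathOperator{\Rep}{Rep}
\DeclareMathOperator{\Mat}{Mat}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Ker}{Ker}
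\DeclareMathOperator{\Coker}{Coker}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Ad}{Ad}

\begin{document}

\title[Generic representation complete intersections]{Generic representation complete intersections\\ and $q$-difference modules}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the schemes $\Rep_dA$ of $d$-dimensional representations of a graded
algebra $A$ with $n$ generators and $r$ relations. We prove that if the relations
are generic and $n\geq 3r+3$, then $\Rep_dA$ is a reduced irreducible complete
intersection for every $d$, whatever the degrees of the relations. Thus $A$ is a
{\em representation complete intersection} (RCI) in the sense of Etingof and
Ginzburg. In earlier examples the number of generators grew with the degrees.
Our bound is optimal up to a factor $3/2$, asymptotically in $r$: if $n\leq 2r$
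and the degrees are large, then no choice of relations gives an RCI algebra.

The proof rests on a dimension estimate for the stack of $q$-difference modules on
$\PP^1$. We deduce flatness of generic noncommutative polynomial maps on matrices
of all sizes, a Nullstellensatz for matrix zeros, and vanishing of higher
representation homology.
\end{abstract}

\centerline{\sf Table of Contents}
\begin{center}\footnotesize
\begin{tabular}{rl}
1.&{\tt Introduction}\\
2.&{\tt Representation schemes and generic relations}\\
3.&{\tt Ladders of matrices}\\
4.&{\tt The stack of $q$-difference modules}\\
5.&{\tt Proof of the main theorem}\\
6.&{\tt Further results and examples}
\end{tabular}
\end{center}

\section{Introduction}

\subsection{}
Let $F$ be the free associative $\C$-algebra on $n$ generators of degree $1$. Let
$f_1,\ldots,f_r\in F$ be homogeneous elements of degrees $k_1,\ldots,k_r\geq2$, and put
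$A=F/(f_1,\ldots,f_r)$. The representation scheme $\Rep_dA$ is cut out in the space
of $n$-tuples of $d\times d$-matrices by $rd^2$ equations. Its expected dimension
is therefore $(n-r)d^2$.

Etingof and Ginzburg \cite{EG} call $A$ a {\em representation complete intersection}
(RCI) if this expectation, corrected for trace identities, is met for
infinitely many $d$. They show that an RCI algebra has global dimension at most $2$,
and they compute the Hilbert series of its Hochschild homology by means of a matrix
integral. It is natural to ask how large the class of RCI algebras is.

In commutative algebra, $r\leq n$ generic forms define a complete intersection
regardless of their degrees. The usual proof is of no use here, because the number
of coefficients of the relations stays fixed while $d$ grows. The statement itself
also fails: a generic relation of degree $\geq4$ in two variables is not RCI
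\cite[\S5.4]{EG}. For generic relations of suitable degrees, \cite{EG} establishes a
weaker, asymptotic, property.

In the known positive results the number of generators increases with the degrees.
Free products of the examples in \cite[\S5.3]{EG} give RCI algebras for
$n\geq k_1+\ldots+k_r$. Glazer and Hendel \cite{GH} prove flatness, for all $d$, of
sums of $O(k^3)$ polynomials of degree $\leq k$ in disjoint sets of variables, under a
nondegeneracy condition. For such sums some growth is unavoidable. Indeed, if $k$
divides $d$ then the equation $X^k=0$ has codimension only $d^2/k$, so
$X_1^k+\ldots+X_m^k=0$ cannot have codimension $d^2$ unless $m\geq k$.

We show that, for generic relations, the degrees play no role.

\begin{theorem}\label{intro}
{\sf (i)} Let $n\geq 3r+3$, and let $f_1,\ldots,f_r$ be Weil generic elements of arbitrary
degrees $k_1,\ldots,k_r\geq 2$. Then, for every $d\geq1$, the scheme $\Rep_dA$ is a reduced
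irreducible complete intersection of dimension $(n-r)d^2$. In particular, $A$ is RCI.

{\sf (ii)} Let $n\leq 2r$ and $k_l>n+1$ for all $l$. Then $A$ is not RCI, for any choice
of linearly independent $f_1,\ldots,f_r$.
\end{theorem}

Part (ii) is an elementary count of nilpotent representations, which extends the
example from \cite{EG} quoted above. The substance of the theorem is part (i).

\subsection{}
The proof of (i) goes as follows. By semicontinuity, it suffices to find one good
system of relations for each collection of degrees. This is easy if one may use a new
generator for every factor of every monomial. To imitate that situation with few
generators, we form a polynomial $x(z)=x_0+x_1z+\ldots+x_Dz^D$ and replace independent
factors by the values $x(c),\,x(qc),\,x(q^2c),\ldots$, where $q$ is not a root of unity.

These values satisfy many linear relations. However, $x(z)$ may be viewed as
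a {\em $q$-difference module} on $\PP^1$. By Serre duality, a failure of the values to meet a
rank condition transversally produces a nilpotent endomorphism of this module. So, at
a simple module the values behave, as far as rank conditions are concerned, like
independent matrices. Modules that are not simple are handled by induction on the rank.
The Riemann--Roch formula shows that the presence of a submodule imposes enough conditions to
outweigh any loss of equations, provided $D>2r$. Neither argument depends on the number of factors.

Several ingredients have precedents. The division into simple and nonsimple modules is
in the spirit of Crawley-Boevey's work on moment maps \cite{CB}. Nilpotent
endomorphisms control dimensions in the theory of the global nilpotent cone, see
\cite{Gi}. Lemma \ref{image} is a twisted version of a count familiar for nilpotent Higgs
bundles, cf. \cite{MS}. Deformations of difference equations have been studied extensively by Rains
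\cite{Ra}. Evaluation along a geometric progression is used as a substitute for
generic choice in coding theory and in identity testing, see e.g. \cite{GK}, \cite{FS}.

\subsection{An example.}
For $r=1$, our relation involves six generators. Put $x(z)=x_0+x_1z+x_2z^2+x_3z^3$ and,
for any $k\geq 2$, let
$$
f=x(2^{k-2})\cdots x(2)\,x(1)\,y_0\;-\;y_1\,x(-2^{k-2})\cdots x(-2)\,x(-1).
$$
We will see that the map $f:\Mat_d^6\to\Mat_d$ is flat and surjective, with reduced
irreducible fibers, for all $k$ and all $d$. The same then holds for a Weil generic
polynomial of degree $k$ in six or more variables.

\subsection{Layout of the paper.}
Section 2 contains the full statement of the main theorem and the explicit relations
used to prove it. In \S3 we treat the model problem, in which all factors are independent.
The dimension estimate for $q$-difference modules occupies \S4, and the main theorem is
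deduced in \S5. In \S6 we give applications to inhomogeneous relations and to homology. There we also
prove Theorem \ref{intro}(ii) and estimate $\dim\Rep_dA$ for $r\geq n$.

\begin{remark}
We do not determine the exact threshold. Let $\nu(r)$ be the least $n$ such that
RCI algebras with $n$ generators and $r$ independent relations exist for all
choices of degrees. Theorem \ref{intro} says that $\nu(r)$ is finite and that
$2r+1\leq\nu(r)\leq3r+3$. We expect the lower bound to be closer to the truth.
\end{remark}

\section{Representation schemes and generic relations}

\subsection{Basic definitions.}
Fix $r\geq1$ and degrees $k_1,\ldots,k_r\geq2$. Write $F[k]$ for the degree $k$ component
of $F$, and let $\cS=F[k_1]\times\ldots\times F[k_r]$. For $f=(f_1,\ldots,f_r)\in\cS$, we put
$A_f=F/(f_1,\ldots,f_r)$. Thus $\Rep_dA_f$ is the scheme-theoretic zero fiber of the map
$f:\Mat_d^n\to\Mat_d^r$. It is a cone. As in \cite{EG}, a property holds for {\em Weil generic}
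$f$ if it holds on a countable intersection of nonempty Zariski open subsets of $\cS$.

Suppose that the $f_l$ are linearly independent. Let $L$ be their span and let
$L^\circ=L\cap[F,F]$. By definition \cite[\S2.2]{EG}, the algebra $A_f$ is RCI if
\begin{equation}\label{rci}
\dim\Rep_dA_f=(n-r)d^2+\dim L^\circ
\end{equation}
for arbitrarily large $d$. We will work with a stronger condition.

\begin{definition}
We say that $f\in\cS$ is {\em $d$-regular} if the scheme $\Rep_dA_f$ is reduced and
irreducible, of dimension $(n-r)d^2$.
\end{definition}

If $f$ is $d$-regular, then the $rd^2$ matrix entries of the $f_l$ form a regular sequence.
In particular they are linearly independent. Hence the $f_l$ are linearly independent,
and $L^\circ=0$, because commutators have zero trace. So, if $f$ is $d$-regular for all $d$
then $A_f$ is RCI.

\subsection{Main result.}

\begin{theorem}\label{main}
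Let $t\geq1$ and $n\geq t(3r+3)$. Then a Weil generic $f\in\cS$ is $d$-regular for every
$d\geq 1$, and the singular locus of $\Rep_dA_f$ has codimension at least $t$.

In particular, the ring $\C[\Rep_dA_f]$ is a normal domain if $n\geq 6r+6$, and it is
a unique factorization domain if $n\geq12r+12$.
\end{theorem}

The proof will be completed in \S5. We first reduce it to the study of a single example.

\begin{lemma}\label{open}
Fix $d$. The dimension of $\Rep_dA_f$ is an upper semicontinuous function of $f\in\cS$. So is
the dimension of the subset of $\Rep_dA_f$ where the differential of $f$ is not surjective.
If $n>r$, the set of $d$-regular $f$ is Zariski open.
\end{lemma}

\begin{proof}
Both sets in question are closed cones, and their projectivizations are proper over $\cS$.
This gives the first two claims. Over the open set where $\dim\Rep_dA_f=(n-r)d^2$, the
projectivized schemes form a proper flat family of complete intersections. In such a family
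the geometric integrality of the fiber is an open condition \cite[12.2.4]{EGA}. Finally, a complete
intersection cone of positive dimension has no embedded points. Hence it is integral if and
only if its projectivization is.
\end{proof}

\subsection{The relations.}\label{relations}
From now on, $q\in\C^\times$ is a fixed number that is not a root of unity; one may take $q=2$.
Put
$$s_0=0,\qquad s_l=(k_1-1)+\ldots+(k_l-1),\qquad s=s_r.$$
Let $D=2r+1$, and take $3r+3$ generators $x_0,\ldots,x_D,\,y_0,\ldots,y_r$. Write
$x(z)=\sum_{i=0}^Dx_iz^i$ and, for $l=1,\ldots,r$, define
\begin{equation}\label{g}
P_l^\pm=x(\pm q^{s_l-1})\cdots x(\pm q^{s_{l-1}+1})\,x(\pm q^{s_{l-1}}),\qquad
g_l=P_l^+\,y_{l-1}-y_l\,P_l^-.
\end{equation}
Each $P_l^\pm$ has $k_l-1$ factors, so $g_l$ has degree $k_l$.

\begin{theorem}\label{explicit}
The system $g=(g_1,\ldots,g_r)$ is $d$-regular for every $d\geq1$.
\end{theorem}

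\section{Ladders of matrices}

\subsection{The defect of a representation.}\label{defect}
Consider the finite subsets of $\C^\times$
$$\Delta=\{\pm q^j\mid 0\leq j\leq s\},\qquad \Sigma=\{\pm q^j\mid 0\leq j<s\}.$$
All the listed points are distinct. Let $\Gamma$ be the quiver with vertex set $\Delta$ and
with one arrow $p\to qp$ for each $p\in\Sigma$. It is a disjoint union of two oriented paths.

A representation of $\Gamma$ is said to have {\em size} $a$ if all of its spaces have
dimension $a$. We only consider such representations. There are finitely many isomorphism
classes of each size, since $\Gamma$ has type $A$. We write $\Rep(\Gamma,a)=\Mat_a^\Sigma$, and we let
$c(R)$ be the codimension in $\Rep(\Gamma,a)$ of the $GL_a^\Delta$-orbit of $R$. Since
$|\Delta|-|\Sigma|=2$, we have
\begin{equation}\label{aut}
\dim\Aut R=2a^2+c(R).
\end{equation}
We call $R$ {\em invertible} if every arrow acts by an isomorphism.

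Let $R_l^\pm$ be the space of $R$ at the vertex $\pm q^{s_l}$. Let $P_l^\pm:R^\pm_{l-1}\to R_l^\pm$
be the composite of the $k_l-1$ arrows between these vertices. For two representations $R,T$
we define a linear map
$$
\delta_{R,T}:\ \bigoplus_{l=0}^r\Hom(R_l^-,T_l^+)\longrightarrow\bigoplus_{l=1}^r\Hom(R_{l-1}^-,T_l^+),
\qquad (y_l)\mapsto(P_l^+y_{l-1}-y_lP_l^-).
$$
Its kernel consists of commutative ladders
$$
\begin{array}{ccccccc}
R_0^-&\longrightarrow&R_1^-&\longrightarrow&\cdots&\longrightarrow&R_r^-\\[2pt]
\downarrow{\scriptstyle y_0}&&\downarrow{\scriptstyle y_1}&&&&\downarrow{\scriptstyle y_r}\\[2pt]
T_0^+&\longrightarrow&T_1^+&\longrightarrow&\cdots&\longrightarrow&T_r^+.
\end{array}
$$

\begin{definition}
Put $e(R,T)=\dim\Coker\delta_{R,T}$. The {\em defect} of $R$ is $e(R)=e(R,R)$. We set
$e^+(R)=0$ if $R$ is invertible, and $e^+(R)=e(R)+1$ otherwise.
\end{definition}

If $R$ is invertible, then $\delta_{R,R}$ is surjective and $e(R)=0$. For any $R$ of size $a$,
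\begin{equation}\label{kernel}
\dim\Ker\delta_{R,R}=a^2+e(R).
\end{equation}

\begin{lemma}\label{subadd}
Let $0\to R'\to R\to R''\to0$ be an exact sequence, where $R'$ and $R''$ have sizes $a'$ and $a''$. Then
$e(R'')\leq r(a'')^2$, and
$$e(R)\leq e(R')+e(R'')+2ra'a'',\qquad e^+(R)\leq e^+(R')+e^+(R'')+2ra'a''.$$
\end{lemma}

\begin{proof}
The source and the target of $\delta_{R,T}$ are exact functors of each variable, and $\delta$ is natural.
By the snake lemma, $e(R,T)$ is subadditive in each variable. Also, $e(R,T)$ is at most the
dimension of the target, that is, $r$ times the product of the sizes. This proves the claims about $e$.
The claim about $e^+$ follows, since $R$ is invertible if and only if $R'$ and $R''$ both are.
\end{proof}

\subsection{Independent factors.}
The count in the next lemma is standard, cf. \cite{LR}.

\begin{lemma}\label{product}
Let $U\subset\C^a$ be a subspace of codimension $u$, and let $Z:U\to\C^a$ be a linear map of rank
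$j=a-v$. For any $m\geq1$, the set of $(X_1,\ldots,X_m)\in\Mat_a^m$ such that
$X_m\cdots X_1|_U=Z$ has codimension at least
$$j(2a-u-j)+\tfrac12(v^2-u^2)+\tfrac12(v-u).$$
\end{lemma}

\begin{proof}
Let $u_i$ be the codimension of $X_i\cdots X_1U$, so that $u=u_0\leq u_1\leq\ldots\leq u_m$. Once
$X_1,\ldots,X_{i-1}$ are fixed, prescribing $u_i$ amounts to prescribing the rank of $X_i$ on a subspace
of dimension $a-u_{i-1}$. This is a condition of codimension
$$(u_i-u_{i-1})\,u_i\geq(u_{i-1}+1)+\ldots+u_i.$$
So, the tuples whose product has rank $j$ on $U$ form a set of codimension at least
$(u+1)+\ldots+v=\frac12(v^2-u^2)+\frac12(v-u)$.

This set maps to the variety of all maps $U\to\C^a$ of rank $j$, which has dimension $j(2a-u-j)$.
Let $GL_a$ act on $X_m$ from the left, and let the stabilizer of $U$ act on $X_1$ from the right. Our map is
equivariant, and the action on the target is transitive. Hence all fibers have the same
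dimension, and the lemma follows.
\end{proof}

\begin{proposition}\label{ladder}
For every representation $R$ of $\Gamma$, one has $e^+(R)\leq c(R)$.
\end{proposition}

\begin{proof}
Let $R$ have size $a$, and let $W\subset\Rep(\Gamma,a)\times\Mat_a^{r+1}$ be the set of pairs $(T,y)$ such that
$\delta_{T,T}(y)=0$. We stratify $W$ by the coranks $u_l$ of the matrices $y_l$ and by the coranks $v_l$ of the matrices
$$Z_l=P_l^+y_{l-1}=y_lP_l^-.$$
Note that $v_l\geq\max(u_{l-1},u_l)$. The conditions on $y$ have codimension $\sum_{l=0}^ru_l^2$. For fixed $y$,
the matrices $P_l^\pm$ involve pairwise disjoint sets of arrows, so we may treat them separately.

Fix $l$ and write $u=u_{l-1}$, $u'=u_l$, $v=v_l$, $j=a-v$. The matrix $Z_l$ has rank $j$, it vanishes on $\Ker y_{l-1}$,
and it takes values in $\im y_l$. Such matrices form a variety of dimension $j(2a-u-u'-j)$. For each of them,
we apply Lemma \ref{product} to the equation $P_l^+y_{l-1}=Z_l$ and to the transpose of the equation $y_lP_l^-=Z_l$.
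We then subtract the number of parameters in $Z_l$. Since
$$j(2a-u-j)+j(2a-u'-j)-j(2a-u-u'-j)=j(2a-j)=a^2-v^2,$$
the $l$-th square of the ladder imposes conditions of codimension at least
$$a^2-\tfrac12\big(u^2+(u')^2\big)+\tfrac12(2v-u-u').$$
Summing over $l$ and adding the conditions on $y$, we find that the stratum has codimension at least
$$ra^2+\tfrac12(u_0^2+u_r^2)+\tfrac12\sum_{l=1}^r(2v_l-u_{l-1}-u_l).$$
This exceeds $ra^2$ unless $u_0=0$ and $u_{l-1}=v_l=u_l$ for all $l$. In that case every $Z_l$ is invertible,
hence $T$ is invertible.

Suppose that $R$ is not invertible. Then the part of $W$ lying over the orbit of $R$ has codimension greater than $ra^2$.
By \eqref{kernel}, this codimension equals $c(R)+ra^2-e(R)$. Thus $c(R)>e(R)$, as required. If $R$ is invertible
there is nothing to prove.
\end{proof}

\section{The stack of $q$-difference modules}

\subsection{Definitions.}
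In \S\S4.1--4.3, the integer $D\geq0$ is arbitrary. Let $\sigma:\PP^1\to\PP^1$ be the map $z\mapsto qz$, and
write $(D)$ for the twist by the divisor $D\cdot\infty$. The only $\sigma$-invariant rational functions are the constants.

\begin{definition}
A {\em $q$-module} is a pair $M=(E,x)$, where $E$ is a vector bundle on $\PP^1$ and $x:E\to\sigma^*E(D)$ is
a morphism of sheaves. A {\em submodule} is a subbundle $E'\subset E$ such that $x(E')\subset\sigma^*E'(D)$.

We say that $M$ is {\em nondegenerate} if $x$ is an isomorphism at the generic point. We say that $M\ne0$ is
{\em simple} if it is nondegenerate and has no submodules other than $0$ and $E$.
\end{definition}

The quotient by a submodule is again a $q$-module. Submodules and quotients of a nondegenerate $q$-module are
nondegenerate, as one sees by taking determinants.

For $p\in\C^\times$ we have a map of fibers $x(p):E_p\to E_{qp}$. So, a $q$-module $M$ of rank $a$ determines a
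representation $R(M)$ of $\Gamma$ of size $a$. The functor $M\mapsto R(M)$ is exact.

The $q$-modules of rank $a$ form an algebraic stack $\cM_a$, locally of finite type. It is representable over the
stack of vector bundles. Since the trivial bundle is rigid, $\cM_a$ contains the open substack
\begin{equation}\label{trivial}
\big[\Mat_a^{D+1}/GL_a\big]\subset\cM_a
\end{equation}
of matrix polynomials $x(z)$ of degree $\leq D$, taken up to conjugation. For $R$ of size $a$, let
$\cM_R\subset\cM_a$ be the locally closed substack defined by $R(M)\cong R$. It is the preimage of a point of
$[\Rep(\Gamma,a)/GL_a^\Delta]$.

Dimensions of stacks have their usual meaning, so that $\dim[X/G]=\dim X-\dim G$. Every stack below is a countable union
of open substacks of finite type. We use three standard facts.
\begin{itemize}
\item[(a)] If all fibers of $\cY\to\cZ$ over $\C$-points have dimension $\leq m$, then $\dim\cY\leq\dim\cZ+m$.
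\item[(b)] If countably many representable morphisms $\cY_i\to\cZ$ cover all $\C$-points of $\cZ$, then
$\dim\cZ\leq\sup_i\dim\cY_i$. This holds because $\C$ is uncountable.
\item[(c)] The local dimension of a stack at a point is at most the dimension of the space of first order
deformations minus the dimension of the automorphism group.
\end{itemize}

\subsection{Deformations.}\label{deform}
Cover $\PP^1$ by the $\sigma$-stable affine open sets $U_0=\PP^1\smallsetminus\{\infty\}$ and
$U_\infty=\PP^1\smallsetminus\{0\}$. Any first order deformation of $M=(E,x)$ is obtained as follows. One reglues $E$
over $\C^\times$ by $1+\varepsilon\gamma$, and one adds $\varepsilon\xi_0$ and $\varepsilon\xi_\infty$ to $x$ over
$U_0$ and $U_\infty$. Up to a choice of sign, these data must satisfy $\xi_0-\xi_\infty=\pa\gamma$, where
$$\pa\gamma=\sigma^*(\gamma)\,x-x\,\gamma.$$

We will consider deformations that keep some additional structure fixed. In each case $\gamma$ is then a section of a
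locally free subsheaf $\cF_0\subset\sEnd(E)$, and the $\xi$'s are sections of a locally free subsheaf
$\cF_1\subset\sHom(E,\sigma^*E(D))$. The operator $\pa$ defines a map from the \v{C}ech complex of $\cF_0$
to that of $\cF_1$. Let $H^i(\pa)$, $i=0,1,2$, be the cohomology of the total complex. First order deformations are
classified by $H^1(\pa)$, and $H^0(\pa)$ is the Lie algebra of the automorphism group. By (c), the local dimension of the
corresponding stack is at most
\begin{equation}\label{euler}
\dim H^1(\pa)-\dim H^0(\pa)=\chi(\cF_1)-\chi(\cF_0)+\dim H^2(\pa),
\end{equation}
where $H^2(\pa)=\Coker\big[\pa:H^1(\PP^1,\cF_0)\to H^1(\PP^1,\cF_1)\big]$.

We need a description of $H^2(\pa)$ in the following situation. Let $(E',x')$ and $(E'',x'')$ be $q$-modules. Suppose that
$\cF_0\subset\sHom(E'',E')$ and $\cF_1\subset\sHom(E'',\sigma^*E'(D))$ are subsheaves of full rank, and that
$\pa\gamma=\sigma^*(\gamma)x''-x'\gamma$. Choose rational trivializations of $E'$ and $E''$, so that $x'$ and $x''$ become
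matrices over $\C(z)$. Write $\Omega$ for the canonical bundle of $\PP^1$.

\begin{lemma}\label{dual}
The dual of $H^2(\pa)$ is the space of sections $\Lambda=\lambda(z)\,dz/z$ of $\cF_1^*\otimes\Omega$ such that
\begin{equation}\label{horizontal}
x''(z)\,\lambda(z)=\lambda(qz)\,x'(qz).
\end{equation}
\end{lemma}

\begin{proof}
By Serre duality, $H^2(\pa)^*$ consists of those $\Lambda$ for which $\Res_0\Tr(\Lambda\,\pa\gamma)=0$ for all sections
$\gamma$ of $\cF_0$ over $\C^\times$. The residue at $0$ and the form $dz/z$ are $\sigma$-invariant. Hence
$$
\Res_0\Tr(\Lambda\,\pa\gamma)=\Res_0\Tr\Big(\gamma(z)\big[x''(z/q)\lambda(z/q)-\lambda(z)x'(z)\big]\Big)\frac{dz}{z}.
$$
The sections $\gamma$ span the generic fiber of $\cF_0$, and they may be multiplied by any power of $z$. So, all these
residues vanish if and only if the expression in square brackets is zero.
\end{proof}

\subsection{Three local estimates.}
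We consider in turn degenerate modules, extensions, and simple modules.

Let $M=(E,x)$ be degenerate. There is a unique subbundle $E'\subset E$ such that $\sigma^*E'(D)$ is the saturation of
$x(E)$. It defines a submodule $M'$ of smaller rank, which we call the {\em image} of $M$. Let $\mathcal I_{a',b}$ be the stack of pairs
$(M,M')$, where $M$ has rank $a'+b$ and $M'$ is its image, of rank $a'$.

\begin{lemma}\label{image}
The fibers of the map $\mathcal I_{a',b}\to\cM_{a'}$, $(M,M')\mapsto M'$, have dimension at most $Da'b-b^2$.
\end{lemma}

\begin{proof}
Put $Q=E/E'$. In a fiber, $M'$ is fixed and $x$ takes values in $\sigma^*E'(D)$. So, we have
$$\cF_0=\sHom(Q,E),\qquad\cF_1=\sHom(Q,\sigma^*E'(D)).$$
For $\gamma\in\cF_0$ one has $\sigma^*(\gamma)x=0$. Thus $\pa\gamma=-x\gamma$ is a morphism of coherent sheaves. Its
cokernel is a torsion sheaf, because $x:E\to\sigma^*E'(D)$ is generically surjective. It follows that $H^2(\pa)=0$.
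Since $\sigma$ preserves degrees, Riemann--Roch gives
$$\chi(\cF_1)-\chi(\cF_0)=Da'b+\chi(\sHom(Q,E'))-\chi(\sHom(Q,E))=Da'b-b^2.$$
Now apply \eqref{euler}.
\end{proof}

\begin{lemma}\label{extension}
Let $M'$ and $M''$ be nondegenerate $q$-modules of ranks $a'$ and $a''$. The stack of extensions
$0\to M'\to M\to M''\to0$ has dimension at most $(D+1)a'a''$.
\end{lemma}

\begin{proof}
Here $\cF_0=\sHom(E'',E')$ and $\cF_1=\sHom(E'',\sigma^*E'(D))$, so $\chi(\cF_1)-\chi(\cF_0)=Da'a''$.
By \eqref{euler} and Lemma \ref{dual}, it is enough to show that the rational solutions of \eqref{horizontal} form
a space of dimension at most $a'a''$.

As $x'$ is invertible over $\C(z)$, the equation reads $\lambda(qz)=x''(z)\lambda(z)x'(qz)^{-1}$. We claim that
solutions which are linearly independent over $\C$ are linearly independent over $\C(z)$. If not, take a shortest
relation $\sum_ih_i(z)\lambda_i(z)=0$, with $h_1=1$. Substituting $qz$ for $z$ and using the equation and the
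invertibility of $x''$, we get $\sum_ih_i(qz)\lambda_i(z)=0$. By minimality $h_i(qz)=h_i(z)$. Hence all the $h_i$ are constant,
a contradiction. Since $\lambda$ has $a'a''$ entries, we are done.
\end{proof}

The next lemma is the transversality statement mentioned in the Introduction.

\begin{lemma}\label{simple}
Let $M=(E,x)$ be a simple $q$-module of rank $a$, and let $R=R(M)$. The local dimension of $\cM_R$ at $M$ is at most
$Da^2-c(R)$.
\end{lemma}

\begin{proof}
Let $\widetilde\cM_R$ be the stack of $q$-modules $N$ equipped with an isomorphism $R(N)\cong R$. It is an
$\Aut R$-torsor over $\cM_R$. In $\widetilde\cM_R$, the fibers of $E$ at $\Delta$ and the values of $x$ at $\Sigma$
are fixed. So, deformations of $M$ are governed by
$$\cF_0=\sEnd(E)(-\Delta),\qquad\cF_1=\sHom(E,\sigma^*E(D))(-\Sigma).$$
We have $\chi(\cF_1)-\chi(\cF_0)=Da^2+(|\Delta|-|\Sigma|)a^2=(D+2)a^2$. In view of \eqref{aut} and \eqref{euler}, it
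remains to prove that $H^2(\pa)=0$.

Let $\Lambda=\lambda\,dz/z$ be as in Lemma \ref{dual}, with $x'=x''=x$, and put $\varphi=\lambda x$. This is a rational
section of $\sEnd(E)$. Equation \eqref{horizontal} gives
\begin{equation}\label{commute}
\varphi(qz)\,x(z)=x(z)\,\varphi(z).
\end{equation}
Since $x$ is invertible over $\C(z)$, the coefficients of the characteristic polynomial of $\varphi$ are
$\sigma$-invariant. Therefore they are constant. On the other hand, the $\sEnd(E)$-valued form
$\varphi\,dz/z=\Lambda x$ has poles only at points of $\Sigma$, and $0\notin\Sigma$. Hence $\varphi$ vanishes at $z=0$.
We conclude that $\varphi$ is nilpotent.

By \eqref{commute}, the subbundle of $E$ with generic fiber $\Ker\varphi$ is a submodule. It is nonzero, so it equals $E$.
Thus $\varphi=0$, and $\lambda=0$.
\end{proof}

\subsection{The dimension estimate.}

\begin{proposition}\label{estimate}
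Let $D\geq2r+1$. For every representation $R$ of $\Gamma$ of size $a$, one has
$$\dim\cM_R\leq Da^2-e^+(R).$$
\end{proposition}

\begin{proof}
We use induction on $a$, the case $a=0$ being trivial. Let $\cZ$ be an irreducible component of an open substack of
$\cM_R$ of finite type. If $\cZ$ contains a simple module, then the bound for $\dim\cZ$ follows from Lemma \ref{simple} and
Proposition \ref{ladder}.

Otherwise, every point of $\cZ$ is either degenerate or an extension of two nonzero nondegenerate modules. So, $\cZ$ is
covered by stacks of pairs $(M,M')$, with $M\in\cM_R$, of the two kinds below. These stacks are representable over
$\cM_R$, since subbundles are parametrized by open subschemes of Quot schemes. By (b), it suffices to bound their dimensions.

{\em Case 1: $M'$ is the image of $M$, and $R(M')\cong R'$.} Let $R'$ have size $a'$, and put $b=a-a'\geq1$. By (a),
Lemma \ref{image} and the induction hypothesis, the dimension is at most
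$$D(a')^2-e^+(R')+Da'b-b^2.$$
Lemma \ref{subadd} gives $e^+(R)\leq e^+(R')+2ra'b+rb^2+1$. Hence $Da^2-e^+(R)$ exceeds the displayed quantity by at least
$$(D-2r)a'b+(D+1-r)b^2-1\geq0.$$

{\em Case 2: $M'$ and $M''=M/M'$ are nonzero and nondegenerate, $R(M')\cong R'$, and $R(M'')\cong R''$.} Let $a',a''$ be
the sizes of $R',R''$. By (a), Lemma \ref{extension} and the induction hypothesis, the dimension is at most
$$D(a')^2-e^+(R')+D(a'')^2-e^+(R'')+(D+1)a'a''.$$
By Lemma \ref{subadd}, $Da^2-e^+(R)$ exceeds this quantity by at least $(D-1-2r)a'a''\geq0$.
\end{proof}

\section{Proof of the main theorem}

\subsection{Proof of Theorem \ref{explicit}.}
Here $D=2r+1$ and $n=3r+3$, so the expected dimension is $(n-r)d^2=(D+2)d^2$. Consider the projection
$$\pi:\ \Rep_dA_g\longrightarrow\Mat_d^{D+1},\qquad(x,y)\mapsto x.$$
By \eqref{g}, the fiber over $x$ is the kernel of $\delta_{R,R}$, where $R=R(x)$. By \eqref{kernel} it has dimension $d^2+e(R)$.

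Let $X_R\subset\Mat_d^{D+1}$ be the set of $x$ such that $R(x)\cong R$. Proposition \ref{estimate} and \eqref{trivial} give
$\dim X_R\leq(D+1)d^2-e^+(R)$. Therefore, for each of the finitely many noninvertible $R$, we have
\begin{equation}\label{small}
\dim\pi^{-1}(X_R)\leq(D+2)d^2-1.
\end{equation}

The remaining $x$ form the nonempty open set $X^\circ$ where $\det x(p)\neq0$ for all $p\in\Sigma$. Over $X^\circ$, the relations
say that $y_l=P_l^+y_{l-1}(P_l^-)^{-1}$. Hence $\pi^{-1}(X^\circ)$ is isomorphic, as a scheme, to $X^\circ\times\Mat_d$.
It is smooth and irreducible, of dimension $(D+2)d^2$.

Every irreducible component of $\Rep_dA_g$ has dimension at least $(D+2)d^2$, by Krull's theorem. So, \eqref{small} shows that
$\pi^{-1}(X^\circ)$ is dense. Thus $\Rep_dA_g$ is an irreducible, generically reduced, complete intersection.
Being Cohen--Macaulay, it is reduced. \qed

\subsection{Terms of lower degree.}
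We recall a standard fact from commutative algebra. Let $h_1,\ldots,h_m$ be a regular sequence of homogeneous elements in a
polynomial ring $B$, generating a prime ideal $I$. Let $h_i'$ be obtained from $h_i$ by adding terms of lower degree, and let
$I'=(h_1',\ldots,h_m')$. All syzygies of the $h_i$ are generated by the Koszul syzygies, and these lift to the $h_i'$. It follows that
\begin{equation}\label{gr}
\text{the ideal of leading forms of $I'$ equals $I$.}
\end{equation}
Thus $\operatorname{gr}(B/I')=B/I$, so $B/I'$ is a domain of the same dimension as $B/I$. This proves the following.

\begin{lemma}\label{fibers}
Let $f\in\cS$ be $d$-regular, and let $f_l'\in F$ differ from $f_l$ by terms of degree less than $k_l$. Then all fibers of the map
$f':\Mat_d^n\to\Mat_d^r$ are reduced and irreducible, of dimension $(n-r)d^2$. In particular, this map is flat and surjective. \qed
\end{lemma}

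\subsection{Proof of Theorem \ref{main}.}
Adding generators that do not occur in the relations multiplies $\Rep_dA_f$ by an affine space. So, by Theorem \ref{explicit}
and Lemma \ref{open}, for each $d$ the $d$-regular systems form a nonempty open subset of $\cS$ whenever $n\geq 3r+3$.

Now let $n\geq t(3r+3)$. Take $t$ disjoint sets $X^{(1)},\ldots,X^{(t)}$ of $3r+3$ generators each, and put
$f=g(X^{(1)})+\ldots+g(X^{(t)})$. The scheme $\Rep_dA_f$ maps to the space of tuples $(C_1,\ldots,C_t)\in(\Mat_d^r)^t$ with
zero sum. Up to an affine space factor, the fibers are the products $\prod_ig^{-1}(C_i)$. By Lemma \ref{fibers}, the scheme
$\Rep_dA_f$ has the expected dimension.

Each $g^{-1}(C_i)$ is a reduced complete intersection. Hence the critical points of $g$ have codimension at least $1$ in it.
At a critical point of $f$, every $X^{(i)}$ is a critical point of $g$. So, the critical points of $f$ have codimension at
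least $t$ in $\Rep_dA_f$. By Lemma \ref{open}, the same is true for all systems in a nonempty open subset of $\cS$.
Intersecting these open sets over all $d$, we obtain the first claim of the theorem.

For $t=2$, normality follows from Serre's criterion. For $t=4$, the local ring at the vertex of the cone $\Rep_dA_f$ is a
complete intersection that is regular in codimension $3$. It is therefore factorial, by Grothendieck's theorem
\cite[XI, 3.14]{SGA}. Finally, a positively graded normal domain over $\C$ has the same class group as its local ring at the
vertex. \qed

\section{Further results and examples}

\subsection{Inhomogeneous relations and a Nullstellensatz.}
In this subsection and the next one, $f\in\cS$ is assumed to be $d$-regular for all $d$. For example, $f$ may be Weil generic with
$n\geq3r+3$, or it may be the system \eqref{g}.

Let $f'_l$ differ from $f_l$ by arbitrary terms of lower degree, and let $A'=F/(f_1',\ldots,f_r')$. According to Lemma \ref{fibers},
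the equations $f'_l(X)=C_l$ have a reduced irreducible set of solutions, of the expected dimension, for any matrices $C_l$ of any size.

An ungraded algebra need not have any finite dimensional representations. So, a two-sided ideal of $F$ is in general not determined by its
matrix zeros; see \cite{Vo} for a survey, and \cite{KVV} for positive results on rationally resolvable ideals.

\begin{corollary}
Let $h\in F$ have degree $m$. Suppose that $h$ vanishes at all points of $\Rep_dA'$, for one $d\geq1+n+\ldots+n^m$. Then
$h\in(f_1',\ldots,f_r')$. In particular, $A'$ is residually finite dimensional.
\end{corollary}

\begin{proof}
The scheme $\Rep_dA'$ is reduced, so the matrix entries of $h$ lie in its ideal. Let $\bar h$ be the degree $m$ component of $h$.
By \eqref{gr}, the entries of $\bar h$ lie in the ideal of $\Rep_dA_f$. So $\bar h$ annihilates every $d$-dimensional $A_f$-module.

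Apply this to the direct sum of $A_f/(A_f)_{>m}$ and a suitable number of trivial modules. We find that $\bar h=0$ in $A_f$.
Thus $\bar h=\sum_ia_if_{l_i}b_i$, where $a_i,b_i$ are homogeneous and every term has degree $m$. The element
$h-\sum_ia_if'_{l_i}b_i$ has smaller degree and vanishes on $\Rep_dA'$. We conclude by induction on $m$.
\end{proof}

\subsection{Homology and the matrix integral.}
Since $A=A_f$ is RCI with $L^\circ=0$, the main theorem of \cite[\S2.2]{EG} applies. It shows that $A$ has global dimension $\leq2$, that
$HH_i(A)=0$ for $i\geq2$, and that $h(A;t)=(1-nt+\sum_lt^{k_l})^{-1}$. For generic relations these facts already follow from
\cite[\S5.4]{EG}. That argument controls $\Rep_dA$ only in bounded weight, as $d\to\infty$. We can now treat all $d$ and all weights.

\begin{corollary}
For every $d\geq1$, the representation homology $H_i(A,\C^d)$, in the sense of \cite{BKR}, vanishes for all $i>0$. Moreover,
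$$
h\big(\C[\Rep_dA]^{GL_d};t\big)=\int_{U(d)}\frac{\prod_{l=1}^r\det(1-t^{k_l}\Ad u)}{\det(1-t\Ad u)^n}\,du.
$$
\end{corollary}

\begin{proof}
In view of the formula for $h(A;t)$, the noncommutative Koszul complex of $A$ is a free DG resolution of $A$, see \cite[\S3.2]{EG}.
Hence representation homology is computed by the ordinary Koszul complex on the matrix entries of the $f_l$, see \cite{BKR} and \cite{BFR}.
These entries form a regular sequence, which proves the vanishing. The integral formula is that of \cite[\S2.3]{EG}. It holds for every $d$ for
which the entries form a regular sequence.
\end{proof}

\subsection{Algebras with many relations.}
Put $k=\min_lk_l$. Let $\tau_k(d)$ be the maximum of $\sum_{i<j}b_ib_j$ over all decompositions $d=b_1+\ldots+b_k$ into nonnegative
integers. One has $\tau_k(d)=d(d-1)/2$ for $d\leq k$, and $\tau_k(d)/d^2\to\frac12(1-\frac1k)$ as $d\to\infty$.

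\begin{proposition}\label{lower}
For any $f\in\cS$, one has $\dim\Rep_dA_f\geq(n+1)\tau_k(d)$.
\end{proposition}

\begin{proof}
Choose a decomposition $b_1\geq\ldots\geq b_k$ that attains the maximum. Consider pairs consisting of a flag
$0=V_0\subset\ldots\subset V_k=\C^d$, with $\dim V_i/V_{i-1}=b_i$, and a tuple of matrices $X_1,\ldots,X_n$ that send each $V_i$ into $V_{i-1}$.
These pairs form an irreducible variety of dimension $(n+1)\tau_k(d)$. Any product of $k$ of the matrices is zero, so the tuple
belongs to $\Rep_dA_f$. For a general pair, the maps $V_i/V_{i-1}\to V_{i-1}/V_{i-2}$ induced by $X_1$ are injective. Then
$V_i=\Ker X_1^i$, so the tuple determines the flag.
\end{proof}

\begin{proof}[Proof of Theorem \ref{intro}]
Part (i) is contained in Theorem \ref{main}. Under the assumptions of (ii), we have
$$\tfrac12(n+1)\big(1-\tfrac1k\big)>\tfrac n2\geq n-r.$$
Since $\dim L^\circ\leq r$, Proposition \ref{lower} shows that \eqref{rci} fails for all large $d$.
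\end{proof}

Our method also shows that $n$ generic relations, of any degrees, suffice to cut $\Rep_dA$ down to the dimension of the variety
of simultaneously nilpotent $n$-tuples.

\begin{theorem}
Let $r\geq n$. For Weil generic $f\in\cS$ and all $d\geq1$, one has
$$(n+1)\,\tau_k(d)\leq\dim\Rep_dA_f\leq(n+1)\binom d2.$$
\end{theorem}

\begin{proof}
By Proposition \ref{lower} and Lemma \ref{open}, it is enough to prove the upper bound for one $f$. Put $D=n-1$, and let
$x_0,\ldots,x_D$ be the generators. Let $t_0=0$ and $t_l=k_1+\ldots+k_l$. Take
$$f_l=x(q^{t_l-1})\cdots x(q^{t_{l-1}})\quad\text{for }l\leq n,\qquad f_l=0\quad\text{for }l>n.$$
Let $\cN_a\subset\cM_a$ be the closed substack on which these $n$ products vanish. It contains $[\Rep_aA_f/GL_a]$ as an open substack.

Every $M\in\cN_a$ with $a>0$ is degenerate. Indeed, otherwise $\det x$ is a nonzero section of a line bundle of degree $aD$. Its order
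of vanishing at a point $p$ is at least the corank of $x(p)$. If a product of $a\times a$-matrices is zero, then the coranks of the factors
add up to at least $a$. Our $n$ products involve pairwise distinct points, so $na\leq aD$, a contradiction.

We claim that $\dim\cN_a\leq(D+2)\binom a2-a^2$. This is clear for $a=0$. For $a>0$, the image of $M\in\cN_a$ lies in $\cN_{a'}$ for
some $a'=a-b<a$. By Lemma \ref{image} and induction, the corresponding part of $\cN_a$ has dimension at most
$$(D+2)\binom{a'}2-(a')^2+Da'b-b^2=(D+2)\left(\binom{a'}2+a'b\right)-a^2\leq(D+2)\binom a2-a^2.$$
The claim follows, and taking $a=d$ gives the theorem.
\end{proof}

\begin{remark}
For generic relations of large degree, these results suggest that $\dim\Rep_dA$ is close to
$\max\big(n-r,\frac{n+1}2\big)\,d^2$ for all large $d$. We have proved this for $r\leq n/3-1$ and for $r\geq n$. The intermediate
range remains open.
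\end{remark}

\end{document}
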